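\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\sphere}{\mathbf{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An ergodic Nos\'e-Hoover flow]{Ergodicity of the Nos\'e-Hoover thermostat in negative curvature at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

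\begin{abstract}
This paper proves that the deterministic Nos\'e-Hoover thermostat can be ergodic. The configuration space is any closed manifold of negative curvature and $V$ is any non-constant smooth potential. The hamiltonian is $\frac12|p|^2+V(q)$, except that the potential is switched off as $p\to0$; the change may be confined to an arbitrarily small neighbourhood of $p=0$. For every thermostat mass and every sufficiently high temperature, the thermostated flow is ergodic with respect to the Gibbs measure. On a flat torus the same limit is known to produce a positive-measure set of KAM tori. It also follows that almost every thermostated orbit of the unmodified mechanical hamiltonian comes close to rest.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Molecular dynamics computes canonical averages as time averages along a single orbit of a thermostated system. The thermostat is designed so that the Gibbs measure is invariant, but the method is justified only if that measure is also ergodic. For the most widely used deterministic thermostat, that of Nos\'e and Hoover, the rigorous results on this point have been negative. This paper gives a positive one.

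\subsection{The Nos\'e-Hoover thermostat}

Let $M$ be a closed $n$-dimensional manifold and $H:T^*M\to\R$ a smooth hamiltonian. In units where Boltzmann's constant is $1$, Hoover's form \cite{hoover} of Nos\'e's thermostat \cite{nose} is the flow on $T^*M\times\R$ defined by
\begin{equation}\label{eq:nh}
\dot q=H_p,\qquad \dot p=-H_q-\xi p,\qquad \dot\xi=\frac{p\cdot H_p-nT}{Q}.
\end{equation}
Here $T>0$ is the temperature and $Q>0$ is the thermostat mass. The flow preserves the probability measure
\begin{equation}\label{eq:gibbs}
\mu\propto\exp\bigl(-(H+\tfrac12Q\xi^2)/T\bigr)\dd q\dd p\dd\xi ,
\end{equation}
whose marginal on $T^*M$ is the Gibbs measure of $H$.

\subsection{KAM tori versus ergodicity}

Numerical work showed early on that \eqref{eq:nh} fails to be ergodic for the harmonic oscillator \cite{hoover,phv}. Legoll, Luskin \& Moeckel proved this for large $Q$ by finding KAM tori, and went on to study integrable systems in general \cite{llm1,llm2}. Butler obtained tori for several single thermostats in one degree of freedom \cite{butler-class}, and for integrable hamiltonians in $n$ degrees of freedom under a non-degeneracy condition \cite{butler-multi}. He also treated the high-temperature limit, in which $Q$ is arbitrary.

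\begin{theorem}[Butler \cite{butler-torus}]\label{thm:butler}
Let $M$ be a flat torus, $V:M\to\R$ be smooth and $H=\frac12|p|^2+V(q)$. For each $Q>0$ and all sufficiently large $T$, the flow \eqref{eq:nh} has a positive-measure set of invariant tori. They lie near the thermostatic equilibria, where $|p|^2=nT$.
\end{theorem}

All of these results perturb an integrable system. The working assumption in applications is that the thermostat succeeds when the underlying system is chaotic, and simulations support this \cite{wk}. Ergodicity has been proven for variants that add noise \cite{lnt}, and the isokinetic thermostat, which fixes the kinetic energy, is known to be hyperbolic in many negatively curved examples \cite{woj}. To my knowledge, however, \eqref{eq:nh} has not been proven ergodic for any hamiltonian. Chaos alone is not enough: the thermostated geodesic flow of any metric has the first integral $\frac12|p|^2-nT\ln|p|+\frac12Q\xi^2$.

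\subsubsection{An ergodic Nos\'e-Hoover flow}

\begin{definition}\label{def:switch}
A \emph{switch} is a smooth function $\chi:[0,\infty)\to\R$ such that $\chi(0)=0$, $\chi'(0)>0$, $\chi>0$ on $(0,\infty)$, $\chi(u)\to1$ as $u\to\infty$, and $u^k\chi^{(k)}(u)$ is bounded for each $k\ge0$.
\end{definition}

For every $\eta>0$ there are switches that equal $1$ on $[\eta,\infty)$. The function $u/(\eta+u)$ is a real-analytic switch. The main result is:

\begin{theorem}\label{thm:main}
Let $M$ be a closed, connected, smooth Riemannian manifold of dimension $n\ge2$ with negative sectional curvature. Let $V:M\to\R$ be smooth and non-constant, let $\chi$ be a switch, and let
\begin{equation}\label{eq:H}
H(q,p)=\tfrac12|p|^2+\chi(|p|^2)\,V(q).
\end{equation}
For each $Q>0$ there is a $T_o$ such that, for every $T>T_o$, the Nos\'e-Hoover flow \eqref{eq:nh} is ergodic with respect to $\mu$.
\end{theorem}

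The potential need not be small or generic, the curvature need not be pinched, and there are no exceptional masses. If $\chi=1$ on $[\eta,\infty)$, then $H$ coincides with the mechanical hamiltonian $H_1=\frac12|p|^2+V$ outside the set $\{|p|^2<\eta\}$, whose Gibbs measure is $O(T^{-n/2})$. For $H_1$ itself one obtains:

\begin{corollary}\label{cor:main}
Let $M$ and $V$ be as in Theorem~\ref{thm:main} and let $Q>0$.
\begin{enumerate}
\item For any switch, $T>T_o$ and any bounded measurable $f:T^*M\to\R$, the canonical average of $f$ for $H_1$ equals
\[
\lim_{t\to\infty}\ \int_0^t f\,e^{(H-H_1)/T}\dd s\Big/\int_0^t e^{(H-H_1)/T}\dd s
\]
along almost every Nos\'e-Hoover orbit of $H$.
\item For each $\eta>0$ and all sufficiently large $T$, almost every Nos\'e-Hoover orbit of $H_1$ enters $\{|p|^2<\eta\}$ at arbitrarily large times.
\end{enumerate}
\end{corollary}

Part (2) says that every invariant set of positive measure for $H_1$ contains states that are nearly at rest. In particular, the tori of Theorem~\ref{thm:butler} have no counterpart in negative curvature.

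\begin{remark}
The hypothesis on $V$ is necessary: if $V$ is constant, the function $h$ of \eqref{eq:h} is a first integral. The curvature hypothesis cannot simply be dropped, because the tori of Theorem~\ref{thm:butler} are unaffected by a switch that equals $1$ on $[\eta,\infty)$. The theorem does \emph{not} cover $\chi\equiv1$. In that case a slow particle is deflected at an unbounded rate, and the partial hyperbolicity on which the proof rests is not available.
\end{remark}

\subsection{Outline}

In \S\ref{sec:nf}, the thermostated system is written as a small perturbation of a geodesic flow driven by a harmonic oscillator. In \S\ref{sec:compact}, a time change of it is extended to a partially hyperbolic flow on a closed manifold, and ergodicity is reduced to accessibility by a theorem of Burns \& Wilkinson. In \S\ref{sec:paths}, it is shown that a non-constant potential forces the oscillator at every non-zero frequency. In \S\ref{sec:access}, this is used to prove accessibility, and the main theorem follows. The quoted results are collected in \S\ref{sec:ph}.

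The strategy of proving accessibility by closed stable-unstable loops goes back to Brin \cite{brin}, and was developed for skew products in \cite{bw-skew}. The integrals along such loops are a twisted form of the periodic cycle functionals of Katok \& Kononenko \cite{kk}. Energy exchange driven by negatively curved geodesic flows was studied, with different aims and methods, by Dolgopyat \& Liverani \cite{dl}. The particular difficulty here is that the phase space is not compact and the coupling decays as the amplitude of the thermostat grows, while a single $T_o$ must serve for all amplitudes.

\section{A Normal Form at High Temperature}\label{sec:nf}

\subsection{Re-scaling}

Divide the metric by $Q$, divide $H$ by $nT$, and divide $p$, $\xi$ and $t$ by $\sqrt{nTQ}$, $\sqrt{nT/Q}$ and $\sqrt{Q/nT}$, respectively (cf.\ \cite{butler-torus}). Then \eqref{eq:nh} holds with $Q=1$ and $nT=1$, and
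\[
H=\tfrac12r^2+E\,V,\qquad r=|p|,\qquad E=\eps^2\chi(r^2/\eps^2),
\]
where $\eps^{-2}$ is the original value of $nT$. From now on $M$, $V$, $\chi$ and $Q$ are fixed and $\eps$ is small. The letters $C,c$ denote positive constants that do not depend on $\eps$. The set $\{p=0\}$ is invariant and null, so it is discarded.

Let $\Sigma$ be the unit cotangent bundle, $g_t$ the geodesic flow on $\Sigma$ and $X$ its generator. Write $(q,p)$ as $(v,r)\in\Sigma\times(0,\infty)$. Define $y\in\R$, with the sign of $r-1$, by
\[
y^2=r^2-1-2\ln r,\qquad\text{and let}\qquad \rho(y)=\frac{\mathrm dr}{\mathrm dy}=\frac{y}{r-1/r}>0 .
\]
The map $r\mapsto y$ is a diffeomorphism onto $\R$, and $\rho(0)=1/\sqrt2$. Henceforth $r$ and $E$ are functions of $y$.

Put $z=y+i\xi$ and multiply the vector field \eqref{eq:nh} by $\rho/r$. The result is the system
\begin{equation}\label{eq:nf}
\dot v=\rho(y)X+Y,\qquad \dot z=iz+\Gamma
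\end{equation}
on $\N=\Sigma\times\C$, where
\begin{equation}\label{eq:pert}
Y=\frac{E'}{r}\,VX-D\,V^\perp,\qquad \Gamma=-\frac Er\,XV+iE'V,\qquad D=\frac{\rho E}{r^2}.
\end{equation}
Here $V^\perp$ is the vertical vector field on $\Sigma$ given by the component of $\mathrm dV$ orthogonal to $v$, and $XV$ is the derivative of $V$ along $X$. Let $\phi^t$ be the flow of \eqref{eq:nf}. Since $\rho-y/r=\rho/r^2$, direct differentiation gives
\begin{equation}\label{eq:h}
h:=\tfrac12|z|^2+EV,\qquad \dot h=D(y)\,XV(v).
\end{equation}
In these coordinates $\mu$ has density proportional to $(\rho/r)e^{-nh}$. Hence $\phi^t$ preserves the finite measure $e^{-nh}\dd v\dd y\dd\xi$, where $\mathrm dv$ is the Liouville measure. A time change alters neither the invariant sets nor the null sets, so it suffices to prove ergodicity for $\phi^t$ or for any time change of it.

\subsection{Estimates}

Let $\jb y=\sqrt{1+y^2}$. A function $S(y)$ is a \emph{symbol of order $m$} if $|S^{(k)}(y)|\le C_k\jb y^{m-k}$ for all $k$. The following facts come from $\partial_y=\rho\,\partial_r$ and the two formulas
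\[
\rho=\frac{(1-r^{-2}-2r^{-2}\ln r)^{1/2}}{1-r^{-2}}\quad(r>1),\qquad \frac\rho r=\frac{-y}{1-r^2}\quad(r<1).
\]
On $y\ge-1$, one has $r\asymp\jb y$ and $\rho\asymp1$; moreover $r$ and $\rho-1$ are symbols of order $1$ and $-1$. On $y\le-1$, one has $r\le e^{-y^2/2}$; moreover $\rho/r$ is a symbol of order $1$, and $\rho$ decays rapidly with all of its derivatives.

\begin{lemma}\label{lem:est}
Let $L=\ln(1/\eps)$, $\bar D=D+\eps^2\jb y^{-2}$ and
\[
m(R)=\int_0^{2\pi}D(R\cos\theta)\dd\theta .
\]
\begin{enumerate}
\item $E/r$, $E'$, $E'/r$ and $D$ are symbols of order $-1$ on $\R$, with constants $C_k=O(\sqrt\eps)$.
\item $|D'|+|\bar D'|\le CL\bar D$.
\item $m(R)\ge c\,\eps^2/\jb R$ and $\int_0^{2\pi}\bar D(R\cos\theta)\dd\theta\le C\,m(R)$ for all $R\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Definition~\ref{def:switch} gives $|(r\partial_r)^kE|\le C_k\min(\eps^2,r^2)$. On $y\ge-1$, $E$ is therefore a symbol of order $0$ with constants $O(\eps^2)$, and the claim follows there. On $y\le-1$, use $\partial_y=(\rho/r)\,r\partial_r$. The $k$-th derivative of each of the four functions is at most
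\[
C_k\jb y^{k+1}\min(\eps^2,r^2)/r\le C_k\sqrt\eps\,\jb y^{k+1}\sqrt r\le C_k\sqrt\eps\,\jb y^{k+1}e^{-y^2/4}.
\]

(2) One has $D=\rho\,\tilde\chi(r^2/\eps^2)$ with $\tilde\chi(u)=\chi(u)/u$. The function $\tilde\chi$ is positive and bounded, and $u\partial_u\ln\tilde\chi$ is bounded. So $|D'|\le CD$ on $y\ge-1$, and $|D'|\le C\jb yD$ on $y\le-1$. This proves the claim on $y\ge-L$. On $y\le-L$,
\[
|D'|\le C\jb y^2e^{-y^2/2}\le Ce^{-2|y|}\jb y^{-2}\le C\eps^2\jb y^{-2}.
\]

(3) One has $D\ge c\,\eps^2$ on $|y|\le1$, and the set of $\theta$ with $|R\cos\theta|\le1$ has measure at least $c/\jb R$. Finally, $\int_0^{2\pi}\jb{R\cos\theta}^{-2}\dd\theta=2\pi/\jb R$.
\end{proof}

In particular, $Y$ and $\Gamma$ are $O(\sqrt\eps)$ together with their derivatives, and $\phi^t$ is complete.

\subsection{The mean speed}

Write $z=Re^{i\theta}$ and define
\[
\sigma(R,\theta)=\int_0^\theta\rho(R\cos s)\dd s,\qquad \ell(R)=\frac{\sigma(R,2\pi)}{2\pi},\qquad b(z)=\sigma(R,\theta)-\ell(R)\,\theta .
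\]
An integration by parts shows that
\[
b(z)=\frac1{2\pi}\int_0^{2\pi}(s-\pi)\,\rho\bigl(\re(ze^{is})\bigr)\dd s .
\]
So $b$ is smooth on $\C$, and $b$ and its gradient are bounded. The function $\ell$ is Lipschitz and positive. As $R\to\infty$,
\begin{equation}\label{eq:limit}
\ell(R)\to\tfrac12,\qquad \sigma(R,\theta)\to\int_0^\theta\mathbf 1_{\{\cos s>0\}}\dd s\quad\text{uniformly on }[0,2\pi].
\end{equation}
Put $w=g_{-b(z)}v$. Then $(w,z)$ are also coordinates on $\N$, and \eqref{eq:nf} becomes
\begin{equation}\label{eq:gauge}
\dot w=\ell(|z|)X+O(\sqrt\eps),\qquad \dot z=iz+O(\sqrt\eps),
\end{equation}
uniformly on $\N$.

\section{A Partially Hyperbolic Compactification}\label{sec:compact}

\subsection{The thermostat at infinity}

For large $R$, the perturbation in \eqref{eq:nf} is concentrated in two arcs of angular width about $1/R$ around $\theta=\pm\pi/2$. These arcs must be stretched before the plane can be compactified smoothly. Let
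\[
\vartheta_\infty(\tau)=\frac{16}5\int_0^\tau\cos^6s\dd s .
\]
Then $\vartheta_\infty(\tau)=\tau$ at the multiples of $\pi/2$, and $\cos\vartheta_\infty(\tau)$ has the sign of $\cos\tau$ and zeros of order exactly $7$. Choose a smooth function $\zeta(R)\in(0,1]$ with $\zeta=1$ for $R\le1$ and $\zeta=R^{-2}$ for $R\ge2$. Define a new angle $\tau$ by
\[
\theta=\vartheta(R,\tau)=\zeta\tau+(1-\zeta)\vartheta_\infty(\tau),\qquad \Lambda=\partial_\tau\vartheta>0 .
\]
Identify $\C$ smoothly with the open upper hemisphere of $\sphere$ so that $\tau$ is the longitude and, for large $R$, the latitude is $1/\ln R$. Let $Z_\eps$ be $\Lambda$ times the vector field \eqref{eq:nf}. Let $Z_0$ be obtained from it by setting $Y=\Gamma=0$. Thus
\[
Z_0=\alpha X+\partial_\tau,\qquad \alpha=\Lambda\rho .
\]

\begin{lemma}\label{lem:compact}
The functions $\alpha$ and $\Lambda$ extend to $C^2$ functions on $\sphere$. The fields $Z_0$ and $Z_\eps$ extend to $C^2$ vector fields on $\Sigma\times\sphere$. These fields agree over the equator and are tangent to it, and $\|Z_\eps-Z_0\|_{C^2}=O(\sqrt\eps)$.
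\end{lemma}

\begin{proof}
Only large $R$ needs attention. Call a function of $(v,R,\tau)$ \emph{negligible} if it and its derivatives of order at most $2$ with respect to $v$, $R\partial_R$ and $\partial_\tau$ are $O(R^{-1/2})$. Differentiation with respect to latitude is $-(\ln R)^2R\partial_R$. So a negligible function extends to a $C^2$ function whose $2$-jet vanishes along the equator.

Up to an error that is $O(1/R)$ with all its derivatives, $y$ equals $R\cos\vartheta_\infty(\tau)$. Hence $\jb y\asymp1+R|\cos\tau|^7$, and so
\[
R|\cos\tau|^{7-k}\le CR^{k/7}\jb y\qquad(0\le k\le7).
\]
For $j+k\le2$ this gives
\[
|(R\partial_R)^j\partial_\tau^ky|\le CR^{k/7}\jb y,\qquad |(R\partial_R)^j\partial_\tau^k\Lambda|\le CR^{-1+(k+1)/7}\jb y .
\]
Let $S$ be a symbol of order $-1$. By the chain rule, the corresponding derivatives of $S(y)$ are $O(R^{k/7}\jb y^{-1})$. Therefore $\Lambda S(y)$ and $S(y)/R$ are negligible, with bounds that are linear in the constants of $S$.

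The $v$-, $R$- and $\tau$-components of $Z_\eps-Z_0$ are
\[
\Lambda Y,\qquad \Lambda\re(\Gamma e^{-i\vartheta}),\qquad R^{-1}\im(\Gamma e^{-i\vartheta})-\partial_R\vartheta\,\re(\Gamma e^{-i\vartheta}),
\]
and $\partial_R\vartheta=O(R^{-3})$. By Lemma~\ref{lem:est}(1), each is negligible with bounds $O(\sqrt\eps)$. So is the latitude component, which is the $R$-component times $-1/(R\ln^2R)$.

The function $\Lambda-\vartheta_\infty'$ is negligible. So is $\alpha-\vartheta_\infty'\mathbf 1_{\{\cos\tau>0\}}$: apply the estimate above to $S=\rho-1$ where $\cos\tau\ge0$, and to $S=\rho$ where $\cos\tau\le0$. The function $\vartheta_\infty'\mathbf 1_{\{\cos\tau>0\}}$ is $C^5$.

Everything therefore extends to the closed hemisphere and, to second order at the equator, is independent of latitude. Reflection in the equator completes the extension.
\end{proof}

Let $\Phi^u$ be the flow of $Z_\eps$. It leaves $\N$ invariant and preserves on it the finite measure
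\[
\tilde\mu=\Lambda^{-1}e^{-nh}\dd v\dd y\dd\xi=e^{-nh}R\dd v\dd R\dd\tau .
\]

\subsection{Reduction to accessibility}

The time-$2\pi N$ map of $Z_0$ is
\[
(v,P)\mapsto(g_{2\pi N\ell(P)}\,v,\,P),\qquad P\in\sphere,
\]
where $\ell$ is a positive $C^2$ function on $\sphere$. Along $\R X\oplus T\sphere$, the derivative of this map and its inverse are $O(N)$. The stable and unstable bundles of the geodesic flow are contracted and expanded exponentially in $N$. Fix $N$ so large that the map is partially hyperbolic and center bunched (\S\ref{sec:ph}). Its stable and unstable leaves are those of the geodesic flow, multiplied by a point of $\sphere$.

By Lemma~\ref{lem:compact}, the $C^2$ diffeomorphism $\Phi^{2\pi N}$ is also partially hyperbolic and center bunched for small $\eps$. Its local leaves converge in $C^1$, uniformly, to those of $Z_0$ as $\eps\to0$, and they are contracted at a uniform rate. The flow $\Phi^u$ permutes the leaves. Over the equator the flow does not depend on $\eps$, so the leaves through points over the equator stay over it. Hence $\N$ is a union of leaves.

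The \emph{class} of $x\in\N$ is the set of points that can be reached from $x$ by finitely many moves along stable leaves, unstable leaves and orbits.

\begin{proposition}\label{prop:hopf}
If every class has non-empty interior, then $\Phi^u|\N$ is ergodic.
\end{proposition}

\begin{proof}
The saturation of an open set by a foliation or by a flow is open. So a class with non-empty interior is open. Since $\N$ is connected, there is only one class.

Let $\mathcal A\subset\N$ be measurable and invariant. Choose continuous functions $f_i$ on $\Sigma\times\sphere$ that converge to $\mathbf 1_{\mathcal A}$ in $L^1(\tilde\mu)$. Let $f_i^+$ be the upper limit of the forward Birkhoff averages of $f_i$ under $\Phi^{2\pi N}$. It is constant on stable leaves. By the ergodic theorem, $f_i^+\to\mathbf 1_{\mathcal A}$ in $L^1(\tilde\mu)$, and so almost everywhere along a subsequence. Since $\tilde\mu$ is equivalent to volume on $\N$, the set $\mathcal A$ differs by a set of zero volume from a union of stable leaves. The same holds for unstable leaves.

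By Theorem~\ref{thm:bw}, the set of density points of $\mathcal A$ is saturated by both foliations. It is also invariant under the flow. So it either contains $\N$ or is disjoint from it.
\end{proof}

\subsection{Stable leaves in the original time}

The metric of $\sphere$ is too coarse to detect the motion of the thermostat at large $R$. The next lemma returns to the flow $\phi^t$ and the euclidean metric of $\C$.

\begin{lemma}\label{lem:sync}
Let $x\in\N$ and let $x'$ lie on the local stable leaf of $x$. There is a $\Delta\in\R$ with the following properties. It depends continuously on $(x,x')$ and tends to $0$ uniformly as $\eps\to0$. If $x''=\phi^\Delta x'$, then the orbits $\phi^tx=(v(t),z(t))$ and $\phi^tx''=(v''(t),z''(t))$ satisfy
\begin{equation}\label{eq:sync}
d(v(t),v''(t))\le Ce^{-ct},\qquad |z(t)-z''(t)|\le C\sqrt\eps\,e^{-ct}\qquad(t\ge0),
\end{equation}
where $C$ and $c$ do not depend on $x$. The same holds for unstable leaves, with time reversed.
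\end{lemma}

\begin{proof}
One has $\Phi^ux=\phi^{t_x(u)}x$, where $t_x(u)=\int_0^u\Lambda(\Phi^sx)\dd s\le Cu$. Because $\phi^t$ is complete and $\Lambda>0$ on $\N$, $t_x(u)\to\infty$ as $u\to\infty$. The points $\Phi^ux$ and $\Phi^ux'$ are at distance at most $Ce^{-cu}$, and $\Lambda$ is Lipschitz on $\sphere$. So $t_{x'}(u)-t_x(u)$ converges, with error at most $Ce^{-cu}$, to a limit $\Delta$ that is continuous in $(x,x')$. For $Z_0$, two points on a stable leaf have the same $\sphere$-component at all times. Hence $\Delta\to0$ uniformly as $\eps\to0$.

At $t=t_x(u)$, the point $\phi^tx''$ is obtained from $\Phi^ux'$ by flowing for a time $O(e^{-cu})$. Since $\dot v$ is bounded and $u\ge t/C$, the first inequality in \eqref{eq:sync} follows.

The modulus $|z|$ grows at most linearly along orbits. Both $\dot z$ and the differential of $z$ in the metric of $\sphere$ are $O(\jb R^2)$. Apply this along the image under $\Phi^u$ of an arc from $x$ to $x'$ in the leaf. It shows that $|z(t)-z''(t)|\le C'(1+u)^2e^{-cu}$, where $C'$ may depend on $x$ and $x'$. After decreasing $c$, the number $B=\sup_{t\ge0}e^{ct}|z(t)-z''(t)|$ is therefore finite. By \eqref{eq:nf},
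\begin{equation}\label{eq:duhamel}
z''(t)-z(t)=\int_t^\infty e^{i(t-s)}\bigl[\Gamma(\phi^sx)-\Gamma(\phi^sx'')\bigr]\dd s .
\end{equation}
The Lipschitz constant of $\Gamma$ in $(v,z)$ is $O(\sqrt\eps)$. Thus $B\le C\sqrt\eps\,(1+B)$, and so $B\le C\sqrt\eps$.
\end{proof}

\section{Loops of the Geodesic Flow}\label{sec:paths}

This section concerns only the geodesic flow. Fix $\ell>0$ and $w_0\in\Sigma$, and let $\psi_t=g_{\ell t}$.

\subsection{Paths}

A \emph{leg} is either an orbit segment from $w$ to $\psi_tw$, with \emph{duration} $t\in[-1,1]$, or a short arc in a strong stable or strong unstable leaf, with duration $0$. Here ``short'' means that the image of the arc under $g_s$, for $|s|\le\sup|b|$, lies well inside a local leaf. Constant legs are allowed.

A \emph{path} $\gamma$ is a finite concatenation of legs, and $t(\gamma)$ is the sum of their durations. The product $\gamma\gamma'$ is $\gamma$ followed by $\gamma'$, and $\gamma^{-1}$ is the reversed path. A \emph{loop} is a path from $w_0$ to $w_0$. In a \emph{continuous family} of paths, the number and types of the legs are fixed, while the vertices and durations vary continuously.

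By the local product structure, nearby points $w,w'$ are joined by a path $\pi(w,w')$ with three legs. It is continuous in $(w,w')$ and has length $O(d(w,w'))$. As $\Sigma$ is connected, any two points are joined by a path.

\begin{lemma}\label{lem:kappa}
There is a continuous family of loops $\kappa_a$, $a\in[0,1]$, such that $\kappa_0$ is constant and $t(\kappa_1)>0$. Consequently, every real number is the duration of a loop.
\end{lemma}

\begin{proof}
The Liouville form $\lambda$ vanishes on stable and unstable leaves, and $\lambda(X)=1$. So $\ell\,t(\gamma)=\int_\gamma\lambda$. Since $\mathrm d\lambda\neq0$, a coordinate ball around $w_0$ contains a smooth closed curve through $w_0$ on which $\lambda$ has positive integral. Contract the curve linearly to $w_0$. Divide each curve of the contraction into $K$ arcs, and replace each arc by the path $\pi$ between its ends. By Stokes' theorem this changes the integral by $O(K\cdot K^{-2})$, so a large $K$ gives the family. The last claim follows by taking powers of the $\kappa_a^{\pm1}$.
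\end{proof}

\subsection{Twisted integrals}

Let $k\in\Z$ and let $F:\Sigma\to\C$ be smooth. For a leg $\gamma$ from $w$ to $w'$, define
\[
I^k_\gamma(F)=\int_0^te^{iks}F(\psi_sw)\dd s\qquad\text{or}\qquad I^k_\gamma(F)=\int_0^{\pm\infty}e^{iks}\bigl[F(\psi_sw)-F(\psi_sw')\bigr]\dd s .
\]
The first formula is used for an orbit leg of duration $t$. The second is used, with the upper or lower sign, for a stable or unstable leg. Extend the definition to paths by
\[
I^k_{\gamma\gamma'}=I^k_\gamma+e_\gamma I^k_{\gamma'},\qquad e_\gamma=e^{ikt(\gamma)} .
\]
Then $I^k_\gamma$ is continuous in families, and $I^k_{\gamma\gamma^{-1}}=0$. If $U$ is smooth and $\gamma$ goes from $w$ to $w'$, then
\begin{equation}\label{eq:cob}
I^k_\gamma\bigl((\ell X+ik)U\bigr)=e_\gamma U(w')-U(w).
\end{equation}

The following is the only place where the non-constancy of $V$ is used.

\begin{proposition}\label{prop:loops}
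For each integer $k\neq0$ there is a continuous family of loops $\beta_a$, $a\in[0,1]$, such that
\begin{enumerate}
\item $t(\beta_a)=0$ for all $a$;
\item up to constant legs, $\beta_0$ is a loop followed by its reverse;
\item $I^k_{\beta_1}(XV)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $I_\gamma=I^k_\gamma(XV)$. Choose $a_0$ so that $\kappa=\kappa_{a_0}$ has $e_\kappa\neq1$, and define $U_0\in\C$ by $I_\kappa=(e_\kappa-1)U_0$. For any loop $\gamma$, the family
\[
\beta_a=\gamma\,\kappa_{aa_0}\,\gamma^{-1}\,\kappa_{aa_0}^{-1}
\]
satisfies (1) and (2), and
\[
I_{\beta_1}=I_{\gamma\kappa}-I_{\kappa\gamma}=(1-e_\kappa)\bigl[I_\gamma-(e_\gamma-1)U_0\bigr].
\]
Suppose that this vanishes for every loop $\gamma$. Then, for paths $\gamma$ from $w_0$ to $w$, the number
\[
U(w)=e_\gamma^{-1}(U_0+I_\gamma)
\]
does not depend on $\gamma$. For any path $\gamma$ from $w$ to $w'$, it follows that
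\begin{equation}\label{eq:U}
U(w')=e_\gamma^{-1}\bigl(U(w)+I_\gamma\bigr).
\end{equation}
The paths $\pi(w,w')$ show that $U$ is continuous, and orbit legs show that $(\ell X+ik)U=XV$.

The smoothness of $U$ follows as in the Liv\v sic regularity theorem \cite{lmm}. As $s\to+\infty$, the derivatives of every positive order of $\psi_s$ along stable leaves decay exponentially, and likewise along unstable leaves as $s\to-\infty$. So the integrals in \eqref{eq:U} may be differentiated along these leaves any number of times. Hence $U$ is smooth along weak stable leaves and along strong unstable leaves, with leafwise derivatives that are continuous on $\Sigma$. By Theorem~\ref{thm:journe}, $U$ is smooth.

Finally, $U_1=\ell U-V$ satisfies
\[
(X+ik/\ell)\,U_1=-(ik/\ell)\,V .
\]
By Theorem~\ref{thm:gpsu}, $U_1$ is constant. As $k\neq0$, $V$ is constant, which is a contradiction.
\end{proof}

For a positive integer $K$ and $a\in[0,K]$, let
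\begin{equation}\label{eq:betaK}
\beta^K_a=\beta_{a_1}\cdots\beta_{a_K},\qquad a_i=\min\{1,\max\{0,a-i+1\}\}.
\end{equation}
This is a continuous family of loops of duration $0$ that joins the $K$-th power of $\beta_0$ to that of $\beta_1$. All of its factors except at most one are equal to $\beta_0$ or $\beta_1$.

\section{Accessibility}\label{sec:access}

\begin{proposition}\label{prop:access}
For all sufficiently small $\eps$, every class has non-empty interior.
\end{proposition}

The proof occupies \S\S\ref{sec:lift}--\ref{sec:small}. Suppose that there are $\eps_j\to0$ and points $x_j\in\N$ whose classes have empty interior. In the coordinates of \eqref{eq:gauge}, write $x_j=(w_j,z_j)$ and $z_j=R_je^{i\theta_j}$. After passing to a subsequence,
\[
w_j\to w_0,\qquad \theta_j\to\theta_*,\qquad R_j\to R_*\in[0,\infty].
\]
Let $\ell=\lim\ell(R_j)$, and apply \S\ref{sec:paths} with this $\ell$ and $w_0$. Let $\sigma_*(\theta)$ and $b_*(\theta)=\sigma_*(\theta)-\ell\theta$ be the limits of $\sigma(R_j,\theta)$ and $b(R_je^{i\theta})$, which are uniform on $[0,2\pi]$. The subscript on $\eps_j$ is omitted below, and limits are taken as $j\to\infty$.

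\subsection{Lifting paths}\label{sec:lift}

A path that begins at $w_0$ is lifted to $\N$, leg by leg, starting from $x_j$. Let $x$ be the point reached so far and let $z$ be its $\C$-component.

For an orbit leg of duration $t$, move to $\phi^tx$. For a stable leg that ends at $w'$, let $\mathcal D\subset\Sigma$ be a small disc, of fixed radius, that is centred at $g_{b(z)}w'$ and is the exponential image of a disc orthogonal to the stable direction. Let $x'$ be the point of the local stable leaf of $x$ whose $v$-component lies in $\mathcal D$. Then move to the point $x''$ of Lemma~\ref{lem:sync}. Unstable legs are treated in the same way.

Consider a continuous family of paths $\gamma$ with a compact parameter space. Use \eqref{eq:gauge}, Lemma~\ref{lem:sync}, the convergence of the local leaves, and induction on the number of legs. They show that for large $j$ the lifts are defined and depend continuously on the parameter. They also show that the endpoint $x^j=(w^j,z^j)$ of the lift satisfies
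\begin{equation}\label{eq:end}
w^j\to\text{the endpoint of }\gamma,\qquad z^j=e^{it(\gamma)}z_j+O(\sqrt\eps),
\end{equation}
uniformly in the parameter. The point $x^j$ lies in the class of $x_j$. The aim is to choose the family so that these endpoints cover an open set.

Fix a closed coordinate cube $\mathcal B$, centred at $w_0$, so small that
\begin{equation}\label{eq:cube}
|t(\pi(w_0,w))|<\tfrac14\,t(\kappa_1)\qquad(w\in\mathcal B).
\end{equation}

\subsection{The case $R_*>0$}\label{sec:large}

This includes $R_*=\infty$. Let $m_j=m(R_j)$ and define probability measures on the circle by
\[
\mathrm d\nu_j=m_j^{-1}D(R_j\cos\theta)\dd\theta .
\]
After passing to a subsequence, $\nu_j$ converges weakly to a probability measure $\nu$. It is also regarded as a periodic measure on $\R$.

Put $G(w,\theta)=XV(g_{b_*(\theta)}w)$. For a leg $\gamma$ from $w$ to $w'$, let $J_\gamma(\theta)$ be
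\begin{gather*}
\int_0^tG(\psi_sw,\theta+s)\dd\nu(\theta+s)\qquad\text{or}\\
\int_0^{\pm\infty}\bigl[G(\psi_sw,\theta+s)-G(\psi_sw',\theta+s)\bigr]\dd\nu(\theta+s),
\end{gather*}
according to its type. Extend this to paths by $J_{\gamma\gamma'}(\theta)=J_\gamma(\theta)+J_{\gamma'}(\theta+t(\gamma))$. Call $\theta$ \emph{regular} for $\gamma$ if $\theta+t(\gamma')$ is not an atom of $\nu$ for any initial string of legs $\gamma'$ of $\gamma$, including the empty one. All but countably many angles are regular, and $J_\gamma$ is used only at regular angles.

\begin{lemma}\label{lem:incr}
\begin{enumerate}
\item There is a constant $C_0$ with the following property. For any compact continuous family of paths and all large $j$, the function $h$ changes by at most $C_0m_j$ along each lifted leg.
\item Let $\gamma=\gamma'\gamma''$ and let $\theta=\theta_*+t(\gamma')$ be regular for $\gamma''$. Then the change in $h$ along the part of the lift that corresponds to $\gamma''$, divided by $m_j$, converges to $J_{\gamma''}(\theta)$.
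\end{enumerate}
\end{lemma}

\begin{proof}
Consider a stable leg from $w$ to $w'$ that is preceded by a path of duration $t'$, and let its lift go from $x$ to $x''$. Use the notation of Lemma~\ref{lem:sync} and put $y_0(s)=R_j\cos(\theta_j+t'+s)$. By \eqref{eq:end}, \eqref{eq:gauge} and \eqref{eq:sync},
\[
|y(s)-y_0(s)|\le C'\sqrt\eps\,(1+s),\qquad |y(s)-y''(s)|\le C\sqrt\eps\,e^{-cs},
\]
where $C'$ depends on the family. By Lemma~\ref{lem:est}(2), $\ln\bar D$ is $CL$-Lipschitz. So there is a $\delta=O(L\sqrt\eps)$, which tends to $0$, such that
\begin{align*}
|D(y)-D(y_0)|&\le\delta(1+s)\,e^{\delta(1+s)}\bar D(y_0),\\
|D(y)-D(y'')|&\le\delta e^{-cs}\,e^{\delta(1+s)}\bar D(y_0).
\end{align*}
By Lemma~\ref{lem:est}(3), the integral of $\bar D(y_0(s))$ over any interval of length $2\pi$ is at most $Cm_j$.

Now $h(\phi^sx)-h(\phi^sx'')\to0$ as $s\to\infty$, by \eqref{eq:sync} and the linear growth of $|z|$. Therefore \eqref{eq:h} gives
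\begin{align*}
h(x'')-h(x)&=\int_0^\infty\bigl[D(y)\,XV(v)-D(y'')\,XV(v'')\bigr]\dd s\\
&=\int_0^\infty\bigl[XV(v(s))-XV(v''(s))\bigr]D(y_0(s))\dd s+O(\delta m_j).
\end{align*}
The last bracket is at most $Ce^{-cs}$, where $C$ does not depend on the family. This proves (1) for stable legs. By \eqref{eq:gauge} and \eqref{eq:end}, the bracket converges, locally uniformly in $s$, to
\[
G(\psi_sw,\theta_*+t'+s)-G(\psi_sw',\theta_*+t'+s).
\]
So (2) follows from the weak convergence of $\nu_j$, since $\theta_*+t'$ is not an atom of $\nu$.

Unstable legs are symmetric. For an orbit leg, integrate \eqref{eq:h} over its duration and use the same estimate for $|D(y)-D(y_0)|$.
\end{proof}

\begin{lemma}\label{lem:fourier}
There is an integer $k\ne0$ such that the loop $\beta_1$ of Proposition~\ref{prop:loops} has $J_{\beta_1}\neq0$ on a set of positive measure.
\end{lemma}

\begin{proof}
By Fubini's theorem, for every path $\gamma$ and every $k\in\Z$,
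\[
\int_0^{2\pi}e^{-ik\theta}J_\gamma(\theta)\dd\theta=I^k_\gamma(G_k),\qquad G_k=\int e^{-ik\theta}G(\cdot,\theta)\dd\nu(\theta).
\]
For any smooth $f$ and real $b$,
\[
e^{ikb/\ell}f\circ g_b-f=(\ell X+ik)\int_0^{b/\ell}e^{iks}f\circ\psi_s\dd s .
\]
Apply this with $f=XV$ and $b=b_*(\theta)$, and recall that $\theta+b_*/\ell=\sigma_*/\ell$. It follows that $G_k=c_k\,XV+(\ell X+ik)U$ for a smooth function $U$, where
\[
c_k=\int e^{-ik\sigma_*(\theta)/\ell}\dd\nu(\theta).
\]
Since $\beta_1$ is a loop of duration $0$, \eqref{eq:cob} shows that $I^k_{\beta_1}(G_k)=c_k\,I^k_{\beta_1}(XV)$. It remains to find a $k\neq0$ with $c_k\neq0$.

Suppose that $R_*<\infty$. Then $\chi(r^2/\eps^2)\to1$ uniformly on the relevant range of $r$. So $\nu$ is proportional to $\rho r^{-2}\dd\theta=r^{-2}\dd\sigma_*$, where $r=r(R_*\cos\theta)$. In the angular coordinate $\sigma_*/\ell$, its density is a multiple of $r^{-2}$. This is not constant, because $R_*>0$. Hence $c_k\neq0$ for some $k\neq0$.

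Suppose that $R_*=\infty$. On each compact subset of $\{\cos\theta>0\}$,
\[
D(R_j\cos\theta)=O(\eps^2R_j^{-2})=o(m_j)
\]
by Lemma~\ref{lem:est}(3). So $\nu$ is carried by $[\pi/2,3\pi/2]$. On that arc $\sigma_*/\ell=\pi$, by \eqref{eq:limit}. Hence $c_1=-1$.
\end{proof}

Fix this $k$. Choose an angle $\theta$ that is regular for $\beta_0$ and $\beta_1$ and has $A=J_{\beta_1}(\theta)\neq0$. Note that $J_{\beta_0}(\theta)=0$. By Lemma~\ref{lem:kappa} there is a loop $\gamma_0$ with $\theta_*+t(\gamma_0)=\theta$. Consider the family
\[
\gamma=\gamma_0\,\beta^K_a\,\kappa_{a'}\,\pi(w_0,w),\qquad (w,a',a)\in\mathcal B\times[0,1]\times[0,K],
\]
and the following three continuous functions of the parameter:
\[
w^j,\qquad \Theta^j=t(\gamma)-t(\gamma_0)+\arg\bigl(e^{-it(\gamma)}z^j/z_j\bigr),\qquad \eta^j=\frac{h(x^j)-h(x_j)}{m_j}.
\]
As $R_*>0$, \eqref{eq:end} shows that the principal argument in $\Theta^j$ tends to $0$. So, uniformly,
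\[
w^j\to w,\qquad \Theta^j\to t(\kappa_{a'})+t(\pi(w_0,w)).
\]
By \eqref{eq:cube}, for large $j$ one has $\Theta^j<\frac13t(\kappa_1)$ on the face $a'=0$, and $\Theta^j>\frac23t(\kappa_1)$ on the face $a'=1$.

The number of legs of $\gamma$ outside $\beta_a^K$ does not depend on $K$. By Lemma~\ref{lem:incr}, there is therefore a $C_1$, independent of $K$, such that for large $j$
\[
|\eta^j|\le C_1\ \text{ on the face }a=0,\qquad |\eta^j-KA|\le C_1\ \text{ on the face }a=K .
\]
Fix $K$ with $K|A|>2C_1$, and then take $j$ large. By Theorem~\ref{thm:pm}, the image of $(w^j,\Theta^j,\eta^j)$ contains an open box.

The endpoints $x^j$ lie in the region $|z|>\min\{1,R_*/2\}$. With $w$ and $\arg z$ held fixed, $\partial_Rh=R+O(\sqrt\eps)$. So on this region the map $(w,z)\mapsto(w,\arg z,h)$ is continuous and injective. Since $\arg z^j\equiv\theta_j+t(\gamma_0)+\Theta^j$ modulo $2\pi$, the endpoints contain the preimage of an open box, and this preimage is non-empty. Thus the class of $x_j$ has non-empty interior, which is a contradiction.

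\subsection{The case $R_*=0$}\label{sec:small}

Here $b_*=0$, and the cartesian coordinate $z$ replaces $(\arg z,h)$.

\begin{lemma}\label{lem:small}
Uniformly on compact continuous families of paths,
\[
\eps^{-2}\bigl(e^{-it(\gamma)}z^j-z_j\bigr)\to-I^{-1}_\gamma(XV).
\]
\end{lemma}

\begin{proof}
The increments of $e^{-it}z$, where $t$ is the elapsed duration, obey the same composition rule as $I^{-1}$. So it is enough to treat one leg. Along an orbit leg from $x$, the increment is $\int_0^te^{-is}\Gamma(\phi^sx)\dd s$. Along a stable leg it is given by \eqref{eq:duhamel} at $t=0$, and unstable legs are symmetric.

Since $\chi\to1$ and all $(u\partial_u)^k\chi$ are bounded, interpolation shows that $(u\partial_u)^k\chi\to0$ as $u\to\infty$ for $k\ge1$. Hence $\eps^{-2}\Gamma\to-XV/r$ in $C^1$ on $\{|y|\le1\}$. By \eqref{eq:gauge}, the orbits in question stay in $\{|z|\le1\}$ for a time $c/\sqrt\eps$. By \eqref{eq:sync}, the integrand of \eqref{eq:duhamel} is $O(\eps^2e^{-cs})$ up to that time, and all later times contribute $O(e^{-c/\sqrt\eps})=o(\eps^2)$. On bounded time intervals $r\to1$, and the $v$-components converge to the $\psi_s$-orbits of the ends of the leg. Dominated convergence finishes the proof.
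\end{proof}

Take the family $\beta_a$ for $k=-1$, and let $A=-I^{-1}_{\beta_1}(XV)\neq0$. Choose a loop $\gamma_0$ with $e^{-it(\gamma_0)}=i$. Consider the family
\[
\gamma=\beta^K_{a_1}\,\gamma_0\,\beta^K_{a_2}\,\kappa_{a'}\,\pi(w_0,w),\qquad (w,a',a_1,a_2)\in\mathcal B\times[0,1]\times[0,K]^2,
\]
and the functions
\[
w^j,\qquad t(\gamma)-t(\gamma_0),\qquad \Omega^j=\frac{e^{-it(\gamma)}z^j-z_j}{A\eps^2}.
\]
The first two behave on the faces of $\mathcal B\times[0,1]$ as in \S\ref{sec:large}. By Lemma~\ref{lem:small} and \eqref{eq:betaK}, there is a $C_1$, independent of $K$, such that for large $j$
\[
|\Omega^j-(a_1+ia_2)|\le C_1 .
\]
Fix $K>2C_1$, and then take $j$ large. By Theorem~\ref{thm:pm}, the image of the three functions contains an open box. Fix the second coordinate in this box, so that $t(\gamma)$ has a fixed value $t_*$. Then the endpoints include all points
\[
\bigl(w,\ e^{it_*}(z_j+A\eps^2\Omega)\bigr)
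\]
with $w$ and $\Omega$ in non-empty open sets. Again the class of $x_j$ has non-empty interior. This contradiction proves Proposition~\ref{prop:access}. \qed

\subsection{Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:access} and~\ref{prop:hopf}, $\Phi^u|\N$ is ergodic for all sufficiently small $\eps$, that is, for all sufficiently large $T$. This flow is a time change of \eqref{eq:nh} on the invariant, full-measure set $\{p\ne0\}$, and $\tilde\mu$ is equivalent to $\mu$.
\end{proof}

\subsection{Main Corollary}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (1) is Birkhoff's theorem, because $e^{(H-H_1)/T}$ is bounded and $e^{(H-H_1)/T}\mu$ is proportional to the measure \eqref{eq:gibbs} of $H_1$.

For (2), choose a switch that equals $1$ on $[\eta/2,\infty)$ and let $T>T_o$. Let $\mathcal A$ be the set of points whose forward orbit for $H_1$ stays in $\{|p|^2\ge\eta\}$. The two thermostated vector fields agree there, so $\mathcal A$ is also forward invariant for $H$. Its complement has positive measure, so $\mathcal A$ is null by Theorem~\ref{thm:main}. A point whose $H_1$-orbit eventually stays in $\{|p|^2\ge\eta\}$ lies in one of countably many translates of $\mathcal A$ by the flow of $H_1$.
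\end{proof}

\section{Partial Hyperbolicity and Transport Equations}\label{sec:ph}

This section states the results that were quoted above.

A diffeomorphism $f$ of a closed Riemannian manifold is \emph{partially hyperbolic} and \emph{center bunched} if the following holds. There are an invariant splitting $E^s\oplus E^c\oplus E^u$ and constants $0<\nu_0<\gamma_1^2<1$ such that, for unit vectors $e$,
\[
|\mathrm df(e)|<\nu_0\ \text{ on }E^s,\qquad \gamma_1<|\mathrm df(e)|<\gamma_1^{-1}\ \text{ on }E^c,\qquad |\mathrm df(e)|>\nu_0^{-1}\ \text{ on }E^u .
\]
This is a special case of the definition in \cite{bw}, and it is a $C^1$-open condition. The bundles $E^s$ and $E^u$ are uniquely integrable. Their local leaves depend continuously, in the $C^1$ topology, on the base point and on $f$ \cite{hps}.

\begin{theorem}[Burns \& Wilkinson {\cite[Theorem 5.1]{bw}}]\label{thm:bw}
Let $f$ be a $C^2$, partially hyperbolic, center bunched diffeomorphism of a closed manifold. Let $\mathcal A$ be a measurable set that differs by a set of zero volume from a union of stable leaves, and also from a union of unstable leaves. Then the set of Lebesgue density points of $\mathcal A$ is a union of stable leaves and a union of unstable leaves.
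\end{theorem}

Unlike the ergodicity theorem of \cite{bw}, this statement does not assume that $f$ preserves a volume; see also \cite{zhang} for absolutely continuous invariant measures in this setting. This matters here, because the density of $\tilde\mu$ vanishes at the equator.

\begin{theorem}[Journ\'e \cite{journe}]\label{thm:journe}
Let two continuous, transverse foliations of complementary dimension have uniformly smooth leaves. A function that is uniformly smooth along the leaves of both is smooth.
\end{theorem}

\begin{theorem}[Guillarmou, Paternain, Salo \& Uhlmann; Dairbekov \& Sharafutdinov]\label{thm:gpsu}
Let $M$ be closed and connected, with negative sectional curvature, and let $\omega\in\R$. If $U:\Sigma\to\C$ is smooth and $(X+i\omega)U$ is a function on $M$, then $U$ is constant.
\end{theorem}

\begin{proof}
One may assume that $M$ is oriented, by passing to a double cover. Apply \cite[Theorem 4.6]{gpsu} to the trivial line bundle with the skew-hermitian Higgs field $i\omega$. It shows that the expansion of $U$ in fibre-wise spherical harmonics is finite. If its top degree were $m\ge1$, the degree $m+1$ part of the equation would say that the top term is a non-zero trace-free conformal Killing tensor. There are none, by \cite[Theorem 1.6]{ds}. So $U$ is a function on $M$, and the degree $1$ part of the equation is $\mathrm dU=0$.
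\end{proof}

\begin{theorem}[Poincar\'e--Miranda]\label{thm:pm}
Let $f$ be a continuous map from a closed box in $\R^d$ to $\R^d$, and let $a\in\R^d$. Suppose that, for each $i$, one has $f_i\le a_i$ on one of the two $i$-th faces and $f_i\ge a_i$ on the other. Then $a$ is in the image of $f$.
\end{theorem}

\section{Conclusions}\label{sec:conclusions}

The failures of the Nos\'e-Hoover thermostat found near integrable systems are not failures of the thermostat in general. In the high-temperature limit, the geometry decides. The hamiltonian \eqref{eq:H}, with $\chi=1$ outside a compact set, has KAM tori on a flat torus. In negative curvature it samples the Gibbs measure exactly, provided that $V$ is not constant. Three questions remain open.

\subsubsection*{1. The mechanical hamiltonian}
Corollary~\ref{cor:main} shows that any obstruction to ergodicity for $\chi\equiv1$ must involve states that are nearly at rest. Small islands of that kind may well exist. Is there, nevertheless, an ergodic component whose measure tends to $1$ as $T\to\infty$?

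\subsubsection*{2. Rates}
The proof of Proposition~\ref{prop:access} is indirect and gives no value for $T_o$. By \eqref{eq:h}, one expects $h$ to move diffusively, on a time scale of order $T^2$ in the variables of \S\ref{sec:nf}. Can this be proven, and is the flow mixing?

\subsubsection*{3. Other systems}
Beyond the Anosov property of the geodesic flow, negative curvature is used only in Theorem~\ref{thm:gpsu}. Does Theorem~\ref{thm:main} hold for every Anosov metric, for dispersing billiards, or for the other single thermostats treated in \cite{butler-multi}?

\end{document}
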